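# Metric Entropy and Minimax Rates for Quasiconvex Functions of Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $L^2$ metric entropy of bounded quasiconvex and rank-one convex functions of an $m\times n$ matrix. With $d=mn$, it has order $\varepsilon^{-d/2}$, as for convex functions, and an explicit estimator attains the resulting minimax rate $N^{-4/(d+4)}$. For separately convex functions the exponent is instead $\max\{d/2,\,2(d-1)/3\}$. None of these orders has a logarithmic factor. In the uniform norm, quasiconvex functions have polynomially larger entropy than polyconvex ones whenever $m,n\ge3$.

## 1 Introduction

A continuous function $f:\mathbb R^{m\times n}\to\mathbb R$ is *quasiconvex* in the sense of Morrey [17] if
$$\int_{\mathbb R^n}\big(f(F+\nabla u)-f(F)\big)\,dx\ge0\qquad\text{for all }F\in\mathbb R^{m\times n},\ u\in C_c^\infty(\mathbb R^n;\mathbb R^m).$$
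It is *polyconvex* if it is a real-valued convex function of the minors of its argument, and *rank-one convex* if it is convex on every line whose direction has rank one. We have [8]
$$\text{convex}\ \Rightarrow\ \text{polyconvex}\ \Rightarrow\ \text{quasiconvex}\ \Rightarrow\ \text{rank-one convex}\ \Rightarrow\ \text{separately convex},$$
where the last term means convex in each entry.

Under standard growth conditions, quasiconvexity characterizes weak lower semicontinuity of variational integrals. This makes it the basic constraint on stored energies in nonlinear elasticity [1]. It is hard to work with: in general it differs from rank-one convexity [20] and has no local description [15]. Energies fitted to data are therefore often restricted to be polyconvex [14].

We ask how much larger the weaker constraints make the class of admissible functions, and how many more observations they require. For convex functions the entropy is classical [4, 10, 11]. To our knowledge, its order has not been determined for the last three classes in the chain. Comparison with convex and Lipschitz functions only places the exponent between $d/2$ and $d$.

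**Main contribution.** We solve this problem in $L^2$.

**Theorem 1 (Informal statement).** *For bounded functions of $d$ variables, the entropy and the minimax squared error from $N$ noisy observations have the following orders.*

| Class | Entropy | Risk |
|---|---|---|
| Polyconvex, quasiconvex or rank-one convex | $\varepsilon^{-d/2}$ | $N^{-4/(d+4)}$ |
| Separately convex, $d\le4$ | $\varepsilon^{-d/2}$ | $N^{-4/(d+4)}$ |
| Separately convex, $d\ge5$ | $\varepsilon^{-2(d-1)/3}$ | $N^{-3/(d+2)}$ |

The last row comes from creases. A separately convex function with a crease along an oblique hyperplane can carry many independent perturbations on it.

The rank-one cone contains two-dimensional planes, and these prevent such behavior. On each of them the Hessian determinant is nonnegative and has bounded integral. We deduce that on most small cubes the function is nearly affine along $d-1$ independent rank-one directions.

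**Related work.** A sign constraint turns an $\ell_1$ norm of second differences into a boundary term. Hütter, Mao, Rigollet and Robeva [12] use this to estimate totally positive distributions. We use the same principle for second derivatives and for their determinants.

Separate concavity is discussed under the name axial concavity by Ki and Guntuboyina [13], who analyze a smaller class. For the regularity of directionally convex functions, see [2, 7].

Our adaptive partitions follow [3, 5], and the counting argument for $d=4$ is in the spirit of [6]. Choosing an orientation in each cube recalls wedgelets [9]. Lemma 9 is a version of an inequality of Temlyakov [21]. Harmonic analysis was used to construct quasiconvex functions of linear growth by Müller [18] and Zhang [23], and Lemma 10 belongs to that line of work.

**Organization.** Sections 2 and 3 state the results for quasiconvex and separately convex functions. Section 4 contains the proofs, and Section 5 lists what remains open. Appendix A states the outside results that we use.

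**Notation.** Let $\Omega=[0,1]^d$ and $U=(-1,2)^d$. We write $\mathcal H_p(\varepsilon,\mathcal F)$ for the logarithm of the $\varepsilon$-covering number of $\mathcal F$ in $L^p(\Omega)$, always for sufficiently small $\varepsilon$.

The constants $c,C$ and those in $\lesssim,\asymp$ depend only on the dimensions and on the cone of directions. For a symmetric bilinear form $H$, put $H[u]=H(u,u)$. A function is *multi-affine* if it is affine in each variable.

We observe $Y_i=f(X_i)+\xi_i$ for $i\le N$, where the $X_i$ are uniform on $\Omega$, the $\xi_i$ are standard Gaussian, and all are independent. The minimax risk is
$$\mathfrak M_N(\mathcal F)=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_{L^2(\Omega)}^2 .$$

## 2 Quasiconvex function estimation

Let $m,n\ge2$ and identify $\mathbb R^{m\times n}$ with $\mathbb R^d$. Let $\mathcal P\subset\mathcal Q\subset\mathcal R$ be the polyconvex, quasiconvex and rank-one convex functions with $|f|\le1$ on $U$.

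### 2.1 Estimator

Choose a pivot $(i_0,j_0)$. Put $a_{i_0}=e_{i_0}$, and choose $a_i\in\{e_{i_0}+e_i,\ e_{i_0}-e_i\}$ for $i\ne i_0$. These choices determine $d-1$ pairs of matrices:
$$(u,v)=(e_{i_0}\otimes e_{j_0},\ e_i\otimes e_{j_0})\quad(i\ne i_0),\qquad (u,v)=(a_i\otimes e_{j_0},\ a_i\otimes e_j)\quad(i\le m,\ j\ne j_0).\tag{2.1}$$
Each pair spans a plane of matrices of rank at most one.

Let $K\ge1$ be an integer. A *frame of order $K$* consists of $\lambda_1=e_{i_0}\otimes e_{j_0}$ and matrices $\lambda_2,\dots,\lambda_d$ of the form $v-tu$, one for each pair. Each has its own $t\in K^{-1}\mathbb Z\cap[-2,2]$. There are at most $CK^{d-1}$ such frames.

We identify a frame with the map $By=\sum_i y_i\lambda_i$. From the frame we recover first the $e_i\otimes e_{j_0}$, then the $a_i\otimes e_j$, and then all $e_i\otimes e_j$, each time with bounded coefficients. Hence $\|B\|,\|B^{-1}\|\le C$. Fix constants $\rho,L\ge1$ such that, for every frame,
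$$[-\tfrac12,\tfrac12]^d\subset\rho B[-1,1]^d,\qquad \rho B[-2,2]^d\subset[-L,L]^d.\tag{2.2}$$

Let $W_K$ be the space of functions on $[-1,1]^d$ of the form
$$\sum_{S\subset\{2,\dots,d\}}w_S(y_1)\prod_{i\in S}y_i,$$
where each $w_S$ is continuous and piecewise affine on $K$ equal intervals. Its dimension is $2^{d-1}(K+1)$.

For an integer $\ell\ge4L$, divide $\Omega$ into cubes $Q$ of side $r=1/\ell$ with centers $x_Q$. Let $V(Q,K,B)\subset L^2(Q)$ be the space obtained from $W_K$ by the substitution $x=x_Q+\rho rBy$.

We describe the estimator in the white noise model $dY=f\,dx+N^{-1/2}dW$. Take $\ell=\lceil4LN^{1/(d+4)}\rceil$ and a large constant $C_0$. On each cube, choose $K\le C_0\ell$ and a frame $B$ of order $K$ that minimize
$$-\|\Pi_{V(Q,K,B)}Y\|^2+C_0K/N,$$
where $\Pi_V$ is the orthogonal projection. Let $\hat f$ equal the selected projection on $Q$. In total, $O(\ell^{2d})=O(N^2)$ spaces are compared, and quasiconvexity never has to be tested.

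### 2.2 Upper and lower bounds

The upper bounds rest on a deterministic statement.

**Theorem 2 (Approximation).** *For every $f\in\mathcal R$ and $\ell\ge4L$, there are integers $1\le K_Q\le C\ell$ and frames $B_Q$ of order $K_Q$ such that*
$$\sum_QK_Q\lesssim\ell^d,\qquad\sum_Q\operatorname{dist}_{L^2(Q)}\big(f,V(Q,K_Q,B_Q)\big)^2\lesssim\ell^{-4}.$$

**Theorem 3 (Entropy and minimax rate).** *For $\mathcal F\in\{\mathcal P,\mathcal Q,\mathcal R\}$,*
$$\mathcal H_2(\varepsilon,\mathcal F)\asymp\varepsilon^{-d/2},\qquad\mathfrak M_N(\mathcal F)\asymp N^{-4/(d+4)}.$$
*In the white noise model, $\sup_{f\in\mathcal R}\mathbb E\|\hat f-f\|_2^2\lesssim N^{-4/(d+4)}$.*

The choice of norm matters. Let $\kappa$ be the largest dimension of a linear subspace of $\mathbb R^{m\times n}$ that contains no matrix of rank one.

**Theorem 4 (Separation in the uniform norm).** *We have*
$$\mathcal H_\infty(\varepsilon,\mathcal P)\asymp\varepsilon^{-d/2},\qquad\mathcal H_\infty(\varepsilon,\mathcal Q)\gtrsim\varepsilon^{-\kappa}.$$
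*Moreover, $\kappa\ge(m-1)(n-1)$, and $\kappa>d/2$ whenever $m,n\ge3$.*

Thus for $3\times3$ matrices the quasiconvex class has exponent $9/2$ in $L^2$, but at least $5$ in $L^\infty$. Theorem 3 therefore cannot be obtained from a uniform-norm covering, as it can for Lipschitz convex functions.

## 3 Separately convex function estimation

Let $d\ge2$, and let $\mathcal S$ be the class of separately convex functions from $(0,1)^d$ to $[-1,1]$. No extension beyond the cube is assumed.

For a closed cone $\Lambda\subset\mathbb R^d$, let $\mathcal F(\Lambda)$ be the class of functions from $U$ to $[-1,1]$ that are convex on all segments with direction in $\Lambda$. Put
$$\gamma=\max\Big\{\frac d2,\ \frac{2(d-1)}3\Big\}.$$

**Theorem 5 (Entropy and minimax rate).** *Let $\mathcal F=\mathcal S$, or let $\mathcal F=\mathcal F(\Lambda)$, where $\Lambda$ spans $\mathbb R^d$ and meets some linear hyperplane only at the origin. Then*
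$$\mathcal H_2(\varepsilon,\mathcal F)\asymp\varepsilon^{-\gamma},\qquad\mathfrak M_N(\mathcal F)\asymp\begin{cases}N^{-4/(d+4)},&d\le4,\\N^{-3/(d+2)},&d\ge5.\end{cases}$$

The theorem applies to rank-one convex functions of a *symmetric* matrix, because no symmetric matrix of rank one has trace zero. For symmetric $3\times3$ matrices, $d=6$ and the exponent is $10/3>d/2$. So Theorem 3 has no analogue on that space.

## 4 Proofs

We begin with two local estimates, then prove the upper bounds, and finish with the lower bounds.

### 4.1 Local approximation

Write $\Delta_ig(x;R)=g(x+Re_i)+g(x-Re_i)-2g(x)$.

**Lemma 6.** *Let $g$ be separately convex on $x+[-R,R]^d$, and let $p$ be its multi-affine interpolant at the vertices. On this cube,*
$$0\le p-g\le2^d\sum_{i=1}^d\ \sum_{v\in\{-1,0,1\}^d,\ v_i=0}\Delta_ig(x+Rv;R).$$

*Proof.* Take $x=0$. The function $w=p-g$ is separately concave and vanishes at the vertices, so $w\ge0$. Concavity gives $w(0,y_2,\dots,y_d)\ge w(y)/2$. Repeating this in each coordinate gives $w(y)\le2^dw(0)$.

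The value $w(0)$ is the mean of $g$ over the vertices, minus $g(0)$. Averaging one coordinate at a time expresses it as a combination of the displayed nonnegative second differences, with coefficients in $[0,1]$. ∎

**Lemma 7.** *Let $g$ be smooth and separately convex on $[-2,2]^d$. Put $A_i=\int_{[-2,2]^d}\partial_i^2g$ and $A=\sum_iA_i$. Then*
$$\operatorname{dist}_{L^2([-1,1]^d)}(g,W_K)^2\lesssim A\sum_{i\ge2}A_i+A^2/K^2.$$

*Proof.* All norms are taken on $[-1,1]^d$. Apply Lemma 6 with $R=3/2$, and average its bound over $x\in[-\frac12,\frac12]^d$. Since
$$\Delta_ig(z;R)\le R\int_{-R}^R\partial_i^2g(z+te_i)\,dt,$$
there is a multi-affine $p$ with $\|g-p\|_\infty\lesssim A$.

Let $P_i$ be the orthogonal projection in $L^2[-1,1]$ onto affine functions, acting on the $i$th variable. These operators commute and are bounded on $L^1$ and $L^\infty$. Taylor's formula on each line gives $\|g-P_ig\|_1\lesssim A_i$.

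Set $P'=P_2\cdots P_d$. Telescoping gives $\|g-P'g\|_1\lesssim\sum_{i\ge2}A_i$. Since $P'p=p$, we also have $\|g-P'g\|_\infty\lesssim A$. Hence
$$\|g-P'g\|_2^2\lesssim A\sum_{i\ge2}A_i.$$

Finally, $P'g=\sum_Sg_S(y_1)\prod_{i\in S}y_i$, where $g_S$ is the integral of $g$ against a bounded function of $y_2,\dots,y_d$. Thus $\int_{-1}^1|g_S''|\lesssim A$. Interpolating each $g_S$ on $K$ equal intervals causes a uniform error $O(A/K)$. ∎

### 4.2 Proof of Theorem 2

For fixed $\ell$ there are only finitely many admissible choices of spaces. By mollification, we may therefore assume that $f$ is smooth and that $|f|\le1$ on $(-\frac34,\frac74)^d$. Separate convexity then gives $|\nabla f|\le C$ on $[-\frac12,\frac32]^d$.

For a symmetric bilinear form $H$ that is nonnegative on rank-one matrices, define
$$h(H)=\max_{i,j}H[e_i\otimes e_j],\qquad M(H)=\sum_{(u,v)}\big(H[u]H[v]-H(u,v)^2\big).$$
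The sum runs over the finitely many pairs (2.1), for all pivots and all choices of the $a_i$. The form $H$ is positive semidefinite on the plane of each pair, so every term is nonnegative.

#### 4.2.1 Bounding the averaged Hessians

Let $Q^*=x_Q+[-Lr,Lr]^d$, and let $H_Q$ be the mean of $D^2f$ over $Q^*$. Write $h_Q=h(H_Q)$ and $M_Q=M(H_Q)$. Integration along coordinate lines gives $h_Q\lesssim1/r$. We claim that
$$\sum_Q|Q|\,(h_Q+M_Q)\lesssim1.\tag{4.1}$$

For $x\in\Omega$, let $f_r(x)$ be the mean of $f$ over $x+[-2Lr,2Lr]^d$. This function is smooth and rank-one convex, and $|\nabla f_r|\le C$. For $x\in Q$ the averaging cube contains $Q^*$, so
$$H_Q[\lambda]\le2^dD^2f_r(x)[\lambda]\qquad\text{for every rank-one }\lambda.$$
The determinant is monotone on positive semidefinite forms. Consequently,
$$h_Q\le2^dh(D^2f_r(x)),\qquad M_Q\le4^dM(D^2f_r(x))\qquad(x\in Q).$$
It remains to integrate the right sides over $\Omega$.

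Each pure second derivative of $f_r$ is nonnegative and integrates along a line to a difference of first derivatives. Hence $\int_\Omega h(D^2f_r)\lesssim1$.

Now fix a pair $(u,v)$ and a plane parallel to its span. On the intersection of this plane with $\Omega$, the function $(s,t)\mapsto f_r(x+su+tv)$ is convex. The Jacobian of its gradient is the corresponding term of $M(D^2f_r)$.

This gradient is injective where the Jacobian is positive. Indeed, equal gradients at two points force the function to be affine between them. By the area formula, the integral of the Jacobian is at most the area of the range of the gradient, which is bounded. Integrating over parallel planes proves (4.1).

#### 4.2.2 Choosing the frame

**Lemma 8.** *Let $H$ be nonnegative on rank-one matrices, let $h=h(H)$, and let $K\ge\max\{h,1\}$ be an integer. Some frame of order $K$ satisfies*
$$H[\lambda_i]\lesssim h\quad(i\ge1),\qquad h\,H[\lambda_i]\le M(H)+4\quad(i\ge2).$$

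*Proof.* Choose a pivot at which the maximum $h$ is attained. We have the parallelogram identity
$$H[(e_{i_0}+e_i)\otimes e_j]+H[(e_{i_0}-e_i)\otimes e_j]=2H[e_{i_0}\otimes e_j]+2H[e_i\otimes e_j].$$
Its right side is at most $4h$, and it is at least $2h$ when $j=j_0$. We can therefore choose the $a_i$ so that every pair in (2.1) satisfies
$$h\le H[u]\le4h,\qquad H[v]\le4h.$$
For $|t|\le2$, this gives $H[v-tu]\le2H[v]+8H[u]\le40h$. That proves the first assertion, and the whole lemma if $h=0$.

If $h>0$, put $\tau=H(u,v)/H[u]$. The Cauchy–Schwarz inequality on the plane gives $|\tau|\le2$. Choose an admissible $t$ with $|t-\tau|\le1/K$. Then
$$H[v-tu]=\frac{H[u]H[v]-H(u,v)^2}{H[u]}+H[u](t-\tau)^2\le\frac{M(H)}h+\frac{4h}{K^2}.$$
Multiply by $h$ and use $K\ge h$. ∎

#### 4.2.3 Finishing the proof

Take $K_Q=\max\{1,\lceil h_Q\rceil\}$. Then $K_Q\lesssim\ell$, and (4.1) gives $\sum_QK_Q\lesssim\ell^d$.

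Let $B_Q$ be the frame that Lemma 8 provides for $H_Q$. The function $g(y)=f(x_Q+\rho rB_Qy)$ is separately convex. Since $D^2f[\lambda_i]\ge0$, the second inclusion in (2.2) gives $A_i\lesssim r^2H_Q[\lambda_i]$, in the notation of Lemma 7. Lemma 8 now yields
$$A\sum_{i\ge2}A_i+A^2/K_Q^2\lesssim r^4(M_Q+1).$$
By Lemma 7 and the first inclusion in (2.2),
$$\operatorname{dist}_{L^2(Q)}\big(f,V(Q,K_Q,B_Q)\big)^2\lesssim r^4|Q|(M_Q+1).$$
Sum over $Q$ and apply (4.1). ∎

### 4.3 Upper bounds in Theorem 3

**Lemma 9.** *Let $\mathcal F$ be bounded in $L^2(\Omega)$, and let $s>0$. Suppose that for each $S\ge1$ there is a list of at most $e^{CS}$ linear spaces, each of dimension at most $CS$, such that every $f\in\mathcal F$ is within $CS^{-s}$ of one of them. Then $\mathcal H_2(\varepsilon,\mathcal F)\lesssim\varepsilon^{-1/s}$.*

*Proof.* Let $f_j$ be an approximant for $S=2^j$, and put $f_{-1}=0$. The increment $f_j-f_{j-1}$ has norm $O(2^{-js})$. It lies in one of $e^{C2^j}$ spaces of dimension $O(2^j)$.

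For $j\le J$, cover the possible increments to accuracy $2^{-Js-(J-j)}$. By the volumetric bound, the logarithm of the size of this cover is $O(2^j(1+J-j))$. Adding the covers over $j\le J$ gives a cover of $\mathcal F$ with accuracy $O(2^{-Js})$ and logarithmic size $O(2^J)$. ∎

In Theorem 2, the space $\bigoplus_QV(Q,K_Q,B_Q)$ has dimension $O(\ell^d)$. There are at most $2^{C\ell^d}$ sequences of positive integers $(K_Q)$ with sum at most $C\ell^d$. For each of them, the frames can be chosen in at most
$$\prod_QCK_Q^{d-1}\le\exp\Big(C\sum_QK_Q\Big)\le e^{C\ell^d}$$
ways. Lemma 9 with $s=2/d$ gives $\mathcal H_2(\varepsilon,\mathcal R)\lesssim\varepsilon^{-d/2}$.

For the estimator, apply (A3) on each cube, giving weight $CK$ to each frame of order $K$. Summing over the cubes and using Theorem 2, we obtain
$$\mathbb E\|\hat f-f\|_2^2\lesssim\ell^{-4}+\ell^d/N\lesssim N^{-4/(d+4)}.$$

### 4.4 Upper bound in Theorem 5

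#### 4.4.1 The interior estimate

First suppose that $f$ is separately convex on $U$, with $|f|\le1$. Consider dyadic cubes $Q\subset\Omega$ of side $r\le1/8$. Let $\delta(Q)$ be the uniform distance on $Q$ from $f$ to the multi-affine functions.

Fix $t\in(0,1]$. Call $Q$ *bad* if $\delta(Q)>tr^{-d/2}$, and let $b_r$ be the number of bad cubes of side $r$. We claim that
$$\sum_rb_r\lesssim t^{-2\gamma/(\gamma+2)}.\tag{4.2}$$

If $Q$ is bad, apply Lemma 6 with $R=r$ at every $x\in Q$. It follows that for some $i$, the inequality $\Delta_if(x;r)>ctr^{-d/2}$ holds on a subset of $3Q$ of measure at least $cr^d$. The cubes $3Q$ have bounded overlap, so
$$b_r\lesssim r^{-d}\sum_i\big|\{x\in[-\tfrac18,\tfrac98]^d:\Delta_if(x;r)>ctr^{-d/2}\}\big|.\tag{4.3}$$

On a line parallel to $e_i$, let $\nu$ be the second derivative of $f$ restricted to $[-\frac12,\frac32]$. This is a nonnegative measure of bounded mass, and
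$$\Delta_if(x;r)\le r\,\nu([x_i-r,x_i+r]).\tag{4.4}$$
Thus $\Delta_if(\cdot\,;r)$ has supremum $O(r)$ and integral $O(r^2)$. By Markov's inequality,
$$b_r\lesssim\min\{r^{-d},\ r^{2-d/2}/t\},\qquad b_r=0\ \text{ if }r^{1+d/2}<ct.$$

For $d\le3$, summation over dyadic $r$ gives $O(t^{-2d/(d+4)})$. For $d\ge5$, the smallest admissible $r$ dominates, which gives $O(t^{-2(d-1)/(d+2)})$. Both bounds agree with (4.2).

For $d=4$ we must sum over scales on each line separately. Let $\mathcal I$ be the finite family of half-open dyadic intervals $J$ with $|J|\le1/8$ and $\nu(J)>(c/3)t|J|^{-3}$, with $c$ as in (4.3). By (4.4), the line contributes $O\big(\sum_{J\in\mathcal I}|J|^{-3}\big)$ to the sum of the right sides of (4.3).

Every member of $\mathcal I$ contains a minimal member, and the minimal members are disjoint. Summing a geometric series over the ancestors of each minimal member gives
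$$\sum_{J\in\mathcal I}|J|^{-3}\le\frac87\sum_{J\text{ minimal}}|J|^{-3}\lesssim\frac1t\sum_{J\text{ minimal}}\nu(J)\lesssim\frac1t.$$
Integrating over the lines completes the proof of (4.2).

Put $S=t^{-2\gamma/(\gamma+2)}$. Start with the cubes of side $1/8$ and subdivide bad cubes until none remains. The resulting partition has $O(S)$ cubes. It is described by a tree with $O(S)$ nodes, so there are at most $e^{CS}$ possible partitions.

Piecewise multi-affine functions on this partition approximate $f$ in $L^2$ within $Ct\sqrt S=CS^{-1/\gamma}$. Lemma 9 gives entropy $O(\varepsilon^{-\gamma})$ for separately convex functions bounded on $U$.

#### 4.4.2 The boundary and general cones

Partition $(0,1)$ into the intervals $[2^{-k-1},2^{-k}]$, $k\ge1$, and their reflections about $1/2$. Their products $R$ partition the cube, up to a null set. The interior of $3R$ lies in $(0,1)^d$, and rescaling the coordinates preserves separate convexity. So the interior estimate applies on each $R$.

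Use accuracy $\varepsilon_R=\varepsilon|R|^{-1/4}$ in the normalized $L^2$ norm of $R$, and approximate by zero when $\varepsilon_R\ge1$. The total squared error is at most $\varepsilon^2\sum_R|R|^{1/2}\lesssim\varepsilon^2$. The total entropy is at most $C\varepsilon^{-\gamma}\sum_R|R|^{\gamma/4}\lesssim\varepsilon^{-\gamma}$. This proves the upper bound for $\mathcal S$.

If $\Lambda$ spans $\mathbb R^d$, cover $\Omega$ by finitely many parallelepipeds inside $U$ with edge directions in $\Lambda$. Applying the bound for $\mathcal S$ on each proves it for $\mathcal F(\Lambda)$.

### 4.5 Lower bounds in Theorems 3 and 5

Fix a nonzero smooth function $\psi$, supported in the open unit ball, with $\psi$, $D\psi$ and $D^2\psi$ bounded by one. In both constructions below, the balls of radius $r$ about $x_1,\dots,x_J$ are disjoint and lie in $\Omega$. The signs $\sigma\in\{\pm1\}^J$ are arbitrary.

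First take $J\asymp r^{-d}$. For small constants $c,\eta>0$, the functions
$$c\Big(|x|^2+\eta r^2\sum_j\sigma_j\psi\big((x-x_j)/r\big)\Big)$$
are convex and bounded by one on $U$. By the Gilbert–Varshamov bound, $e^{cJ}$ of them are $cr^2$-separated in $L^2$. This gives the classical lower bound $c\varepsilon^{-d/2}$ for all our classes.

For the second construction, let $P$ be an orthogonal projection whose kernel has dimension $k$. Let $x_0$ be the center of $\Omega$, and take $J\asymp r^{-k}$ points $x_j\in x_0+\ker P$. With $\varphi(z)=\sqrt{1+|z|^2}$, set
$$f_\sigma(x)=cr\Big(\varphi\big(P(x-x_0)/r\big)+\eta\sum_j\sigma_j\psi\big((x-x_j)/r\big)\Big).\tag{4.5}$$
For small $c$, we have $|f_\sigma|\le1$ on $U$.

Suppose that $\ker P\cap\Lambda=\{0\}$. By compactness, $|P\lambda|\gtrsim1$ for unit vectors $\lambda\in\Lambda$. On the support of each bump we have $|P(x-x_0)|\le r$. There the first term of (4.5) has second derivative $\gtrsim1/r$ along $\lambda$, while the bump contributes $O(\eta/r)$. Elsewhere only the convex first term is present. Hence $f_\sigma\in\mathcal F(\Lambda)$ for small $\eta$.

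In Theorem 5 we may take $k=d-1$. For $\mathcal S$, use the hyperplane $\sum_ix_i=0$. The Gilbert–Varshamov bound gives $\exp(cr^{1-d})$ functions whose squared $L^2$ distances are $\gtrsim Jr^{d+2}\asymp r^3$. The entropy is therefore $\gtrsim\varepsilon^{-2(d-1)/3}$.

This proves the entropy assertions of Theorems 3 and 5. The minimax rates follow from (A2). ∎

### 4.6 Proof of Theorem 4

#### 4.6.1 Polyconvex functions

Let $f\in\mathcal P$ and $F_0\in\Omega$. A supporting hyperplane in the space of minors gives a multi-affine polynomial $p\le f$ with $p(F_0)=f(F_0)$.

The function $1-p$ is harmonic and nonnegative on $U$, and it is at most $2$ at $F_0$. So its derivatives at $F_0$, up to order $d$, are bounded. It follows that
$$f(F)\ge f(F_0)+Dp(F_0)\cdot(F-F_0)-C|F-F_0|^2\qquad(F\in\Omega).$$
Thus $f+C|\cdot|^2$ is convex, bounded and Lipschitz on $\Omega$, with uniform constants. The upper bound follows from (A1), and the lower bound from Section 4.5.

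#### 4.6.2 Quasiconvex functions

**Lemma 10.** *Let $P$ be an orthogonal projection on $\mathbb R^{m\times n}$ whose kernel contains no matrix of rank one. There is $\eta>0$ such that $\varphi(PF)+\eta g(F)$ is quasiconvex whenever $g$, $Dg$ and $D^2g$ are bounded by one and $g(F)=0$ for $|PF|\ge1$.*

*Proof.* Fix $F$ and a test function $u$. Put $z=PF$ and $w=P\nabla u$, and define
$$\beta(z,y)=\varphi(y)-\varphi(z)-D\varphi(z)\cdot(y-z),\qquad G(Y)=g(F+Y)-g(F).$$
Since $\int w=0$, it suffices to prove that
$$\Big|\int G(\nabla u)\Big|\lesssim\int\beta(z,z+w).\tag{4.6}$$

*Case $|z|\ge2$.* Here $g(F)=0$, so $G(\nabla u)$ vanishes unless $|z+w|<1$. We have $\beta(z,y)=\varphi(y)(1-\cos\theta)$, where $\theta$ is the angle between $(1,z)$ and $(1,y)$. If $|y|<1$, then $\theta\ge\arctan2-\arctan1$. So $|G(\nabla u)|\lesssim\beta(z,z+w)$ pointwise.

*Case $|z|<2$.* The function $\varphi$ is convex, and uniformly convex on the ball of radius $3$. Hence
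$$\int\beta(z,z+w)\gtrsim E:=\int\min\{|w|,|w|^2\}.$$

For $\xi\ne0$, the map $A_\xi a=P(a\otimes\xi)$ is injective. Thus $\nabla u=Tw$, where $T$ is the Fourier multiplier with symbol
$$Y\mapsto\big((A_\xi^*A_\xi)^{-1}A_\xi^*Y\big)\otimes\xi.$$
This symbol is smooth away from zero and homogeneous of degree zero.

Apply (A4) to $w\mathbf 1_{\{|w|>1\}}$, whose $L^1$ norm is at most $E$. Let $b$ and $Z$ be the resulting function and set, and put $w_0=w-b$. Then $w_0$ has compact support and mean zero, and
$$\|w_0\|_2^2+|Z|+\int_{Z^c}|Tb|\lesssim E.$$

Let $v=Tw_0$, so that $\|v\|_2^2\lesssim E$. Because $w_0$ has mean zero, $v(x)=O(|x|^{-n-1})$ at infinity, and so $v$ is integrable. Its Fourier transform tends to zero at the origin, so $\int v=0$. Taylor's formula now gives
$$\Big|\int G(v)\Big|=\Big|\int\big(G(v)-Dg(F)\cdot v\big)\Big|\le\tfrac12\|v\|_2^2\lesssim E.$$
Finally, $|G(\nabla u)-G(v)|$ is at most $2$ on $Z$ and at most $|Tb|$ off $Z$. This proves (4.6). ∎

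Choose $P$ as in Lemma 10 with $\dim\ker P=\kappa$. Quasiconvexity is preserved under translations and dilations of the argument, so all the functions (4.5) belong to $\mathcal Q$. There are $2^J$ of them, with $J\asymp r^{-\kappa}$, and they are $cr$-separated in the uniform norm. Hence $\mathcal H_\infty(\varepsilon,\mathcal Q)\gtrsim\varepsilon^{-\kappa}$.

It remains to bound $\kappa$. Multiplication of polynomials defines a linear map $\mathbb R^m\otimes\mathbb R^n\to\mathbb R^{m+n-1}$ whose kernel contains no matrix of rank one. So $\kappa\ge(m-1)(n-1)$. This exceeds $d/2$ when $m,n\ge3$ and $\max\{m,n\}\ge5$. For $3\le m,n\le4$, multiplication of quaternions gives $\kappa\ge d-4>d/2$. ∎

## 5 Conclusion and discussion

In squared error, replacing polyconvexity by quasiconvexity or rank-one convexity changes the minimax risk by only a constant factor. Replacing it by separate convexity changes the exponent once $d\ge5$.

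Three questions are not settled here.

1. Theorem 4 gives only a lower bound for $\mathcal H_\infty(\varepsilon,\mathcal Q)$. We do not know its order, nor the largest $p$ for which the $L^p$ exponent is still $d/2$.
2. Our matrix classes are bounded on a neighborhood of $\Omega$. The boundary argument of Section 4.4.2 does not apply to them, since rescaling the entries separately changes the rank-one cone.
3. Our explicit estimator need not itself be quasiconvex. It would be useful to have a computable quasiconvex estimator with the same rate.

## Appendix A: Existing results

**(A1) Convex functions [4].** Convex functions on $\Omega$ with a fixed bound and a fixed Lipschitz constant have uniform-norm entropy $O(\varepsilon^{-d/2})$.

**(A2) Entropy and risk [22].** If $\mathcal F$ is uniformly bounded on $\Omega$ and $\mathcal H_2(\varepsilon,\mathcal F)\asymp\varepsilon^{-\alpha}$ with $\alpha>0$, then $\mathfrak M_N(\mathcal F)\asymp N^{-2/(2+\alpha)}$.

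**(A3) Model selection [16, Chapter 4].** In the white noise model, let the linear spaces $V$ have weights $x_V\ge0$ with $\sum_Ve^{-x_V}\le1$. Suppose that $\operatorname{pen}(V)\ge2(\sqrt{\dim V}+\sqrt{2x_V})^2/N$. Then the penalized projection estimator has risk at most
$$C\inf_V\{\operatorname{dist}(f,V)^2+\operatorname{pen}(V)\}+C/N.$$

**(A4) Calderón–Zygmund theory [19, Chapters I–III].** Let $T$ be a Fourier multiplier on $\mathbb R^n$ whose symbol is smooth away from zero and homogeneous of degree zero. Then $T$ is bounded on $L^2$. Away from zero, its kernel is smooth and homogeneous of degree $-n$.

For bounded, compactly supported $w_1$, the decomposition at height one gives a bounded, compactly supported function $b$ of mean zero and a set $Z$ such that
$$\|w_1-b\|_2^2+|Z|+\int_{Z^c}|Tb|\lesssim\|w_1\|_1.$$
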